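\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\ti}{\widetilde}
\newcommand{\sh}{\sharp}
\newcommand{\ip}[2]{(#1\mid #2)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Stability of harmonic maps by two multipliers]
{Asymptotic stability of equivariant harmonic maps under the
Landau-Lifshitz flow: \\ a proof by two multipliers}
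\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gustafson, Nakanishi and Tsai proved that for $m\ge3$, every
$m$-equivariant solution of the Landau-Lifshitz equation on $\R^2$ with
nearly minimal energy is global and converges to a harmonic map. Their
theorem includes the heat flow and the Schr\"odinger flow. We give a
shorter proof of the full statement. Time decay of the remainder comes
from one bounded multiplier, which works for all scales of the harmonic
map at once. A second multiplier, the Hardy operator, settles the
borderline degree $m=3$. No resolvent estimate, double-endpoint
Strichartz estimate, normal form, scattering theory or energy-space
local theory is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

We study maps $u:[0,\infty)\times\R^2\to\S^2\subset\R^3$ solving the
Landau-Lifshitz equation
\begin{equation}\label{LL}
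 u_t=a_1(\Delta u+|\nabla u|^2u)+a_2\,u\times\Delta u,
 \qquad a:=a_1+ia_2\ne0,\quad a_1\ge0 .
\end{equation}
This is the harmonic map heat flow if $a_2=0$, and the Schr\"odinger map
equation if $a_1=0$. Its energy is
$\E(u)=\frac12\int|\nabla u|^2dx$. By a solution we mean a map, continuous
in time into $L^2_{loc}$ and with energy locally bounded in time, such that
\begin{equation}\label{weak}
 u_t=\operatorname{div}(a_1\nabla u+a_2\,u\times\nabla u)+a_1|\nabla u|^2u
\end{equation}
in the sense of distributions.

Let $k=(0,0,1)$ and $R=k\times$, and let $(r,\theta)$ be polar coordinates.
The equivariant class of degree $m$ is
\[
 \Sigma_m=\{u=e^{m\theta R}v(r)\mid \E(u)<\infty,\ v(0)=-k,\ v(\infty)=k\},
\]
with the distance $\|\nabla(u-\ti u)\|_{L^2}$. We identify $u$ with its
profile $v$. Completing the square in the energy gives
\begin{equation}\label{bog}
 \E(u)=4\pi m+\pi\int_0^\infty|w|^2\,rdr,\qquad
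 w:=v_r-\frac mr(k-v_3v).
\end{equation}
The minimizers are the solutions of $w=0$, namely the harmonic maps with
profiles
\[
 h[\mu]=e^{\alpha R}(h_1^s,0,h_3^s),\qquad \mu=m\log s+i\alpha\in\C,
\]
where $h_j^s(r)=h_j(r/s)$, $h_1=\operatorname{sech}(m\log r)$ and
$h_3=\tanh(m\log r)$.

The stability of this family was first studied in \cite{GKT1}. For
$m\ge4$, convergence in a time-averaged sense was shown in
\cite{GKT2,GGT}. Gustafson, Nakanishi and Tsai then reached $m=3$ and
obtained uniform convergence \cite[Theorem 1.1]{GNT}. This is the theorem
we reprove.

\begin{thm}\label{main}
Let $m\ge3$ and $a\in\C\setminus\{0\}$ with $a_1\ge0$. There is $\de>0$
with the following property. For each $u_0\in\Sigma_m$ with
$\E(u_0)\le4\pi m+\de^2$, equation \eqref{LL} has exactly one solution
with $u(0)=u_0$,
\[
 u\in C([0,\infty);\Sigma_m),\qquad
 \nabla u\in L^2_{t,loc}([0,\infty);L^\infty_x).
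\]
There is $\mu_\infty\in\C$ such that, as $t\to\infty$,
\[
 \|u(t)-e^{m\theta R}h[\mu_\infty]\|_{L^\infty_x}
 +a_1\E\bigl(u(t)-e^{m\theta R}h[\mu_\infty]\bigr)\to0 .
\]
\end{thm}

The restriction on $m$ cannot be removed. For $m=1$ there is instability
\cite{BT}, and for $m=2$ the second theorem of \cite{GNT} exhibits heat
flows whose scale does not converge; see \cite{BPT} for the Schr\"odinger
flow in that degree. We do not revisit these cases.

\subsection{The difficulties and the ideas}

As in all the works above, we express $w$ in a parallel frame. This is the
generalized Hasimoto transform of \cite{CSU}, and it gives a complex
function $q$ which is small in $L^2$. One has to show that $q$ decays, and
that the parameter $\mu(t)$ of the nearby harmonic map converges.

For $a_1=0$, the decay of $q$ is obtained in \cite{GKT2,GNT} by freezing
the scale $s$, proving a resolvent estimate for the linearized operator
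$H^s$, and, in \cite{GNT}, upgrading it to a double-endpoint Strichartz
estimate. We observe instead that one operator $A$, an arctangent of the
generator of dilations, satisfies
\[
 i[H^s,A]\gec r^{-2}\qquad\text{for every }s .
\]
The proof takes a few lines. Since $A$ does not depend on $s$, we get
$q/r\in L^2_{t,x}$ before any modulation parameter is controlled.

For the parameter, we keep the ordinary $L^2$ orthogonality condition of
\cite{GKT2}, under which $\dot\mu$ is quadratic in the remainder. It was
given up in \cite{GNT} because it does not preserve the decay estimates
when $m=3$, and was replaced by a localized condition and a normal form.
However, the whole loss lies in one scalar function of time, essentially
$b(t)=\int_1^\infty q\,dr/r$. We prove $b\in L^2_t$ by using the Hardy
operator as a multiplier. It follows that $\mu$ has finite total variation.

The remaining steps are soft. Finite variation survives limits, so we only
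need to compute with smooth solutions. Uniform convergence follows from a
scale-invariant space-time bound and equicontinuity. Uniqueness follows
from an $L^2$ estimate and an inequality for a triple product.

Several ingredients have precedents. Section~\ref{frame} reproduces
calculations from \cite{CSU,GKT1,GNT}. Matching a harmonic map at one point,
as in Section~\ref{dist}, is done in \cite[Section 4]{GNT}. The bound
$b\in L^2_t$ itself occurs in \cite[Section 8]{GNT}, where it controls an
error in the normal form and is proved by the Hankel transform and
Strichartz estimates on $\R^6$. Bounded analytic functions of the dilation
generator were used as multipliers by Soffer \cite{Sof}, and our treatment
of the potential extends his computation for $(c+x^2)^{-1}$
\cite[Proposition 4.1]{Sof}. The positive commutator of $\arctan$ and
$\tanh$ goes back to Howland and Kato; see \cite{HK}. Dispersive bounds
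with no restriction on the scale were obtained for $m=2$ in \cite{BPT}, by
a distorted Fourier transform. The passage from local decay to Strichartz
estimates is as in \cite{BPST}, and the weight in Section~\ref{dissdecay}
is Davies' device \cite{Dav}. For uniqueness by $L^2$ estimates, see
\cite{Mel} when $a_1>0$ and, under stronger hypotheses, \cite{MZW} when
$a_1=0$.

\subsection{Organization of the paper}

Section~\ref{frame} derives the equation for $q$, and Section~\ref{dist}
bounds the distance to the harmonic maps by $q$. Sections~\ref{decay}
and~\ref{parameter} contain the a priori estimates for $q$ and $\mu$, with
the extra step for $m=3$ in Section~\ref{m=3}. Section~\ref{completion}
passes to data in the energy class and proves Theorem~\ref{main}. The
commutator estimate is proved in Section~\ref{linear}.

\subsection{Notation and quoted results}

Constants depend only on $m$ and $a$. When $a_1=0$ we take $a=i$, by
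rescaling time and, if necessary, changing the sign of $v_2$. For functions
of $r$ we write $\|\cdot\|_p$ for the norm of $L^p(rdr)$, and
$\ip fg=\int f\bar g\,rdr$. A prime denotes $r\p_r=\p_\s$, where
$\s=\log r$. We have $\|\fy\|_\infty^2\le2\|\fy_r\|_2\|\fy/r\|_2$. The Hardy
operator and its adjoint,
\[
 I\fy(r)=\int_r^\infty\fy(\rho)\frac{d\rho}{\rho},\qquad
 I^*\fy(r)=\frac1{r^2}\int_0^r\fy(\rho)\,\rho d\rho,
\]
are bounded on $L^2$ and $L^4$. The space
$\D=\{\fy\mid \fy,\ \fy/r^2,\ \fy_r/r,\ \fy_{rr}\in L^2\}$ contains
$C_0^\infty(0,\infty)$ as a dense subspace. With the conventions
$h_3^0=1$ and $h_3^\infty=-1$, let
\[
 H^s=-\p_r^2-\frac1r\p_r+\frac{m^2+1-2mh_3^s}{r^2}\qquad(0\le s\le\infty).
\]
Thus $H^0$ and $H^\infty$ are the operator $-\Delta$ on $\R^2$, acting on
the angular modes $m-1$ and $m+1$.

Besides textbook analysis, we quote three facts.

\smallskip\noindent
(F1) \emph{Smooth solutions} \cite{SSB,DW,McG,Mel}. If
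$u_0-k\in H^\infty(\R^2)$, then \eqref{LL} has a solution with
$u-k\in C([0,T^*);H^\infty)$, and $T^*<\infty$ implies
$\int_0^{T^*}\|\nabla u\|_{L^\infty}^2dt=\infty$.

We recall the reason for this criterion. The lifespan is bounded below in
terms of a fixed Sobolev norm. The covariant derivatives $\psi_j$ of order
$j$ of $\nabla u$ solve the covariant equation $\psi_t=a\Delta\psi$ up to
terms $O(|\psi_{j_1}||\psi_{j_2}||\psi_{j_3}|)$ with $j_1+j_2+j_3=j$. So the
Gagliardo-Nirenberg inequality gives
$\p_t\|\psi_j\|_{L^2}^2\lec\|\nabla u\|_{L^\infty}^2\|\psi_j\|_{L^2}^2$.

\smallskip\noindent
(F2) \emph{Free Strichartz estimates on $\R^2$.} If $g_t=i\Delta g+F$, then
$\|g\|_{L^4_{t,x}}\lec\|g(0)\|_{L^2}+\|F\|_{L^{4/3}_{t,x}}$. If
$g_0=e^{in\theta}\fy(r)$, then
$\|e^{it\Delta}g_0\|_{L^2_tL^\infty_x}\lec\|g_0\|_{L^2}$ \cite{Tao}.

\smallskip\noindent
(F3) \emph{The Christ-Kiselev lemma} \cite{CK,Tao}. If
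$F\mapsto\int K(t,\tau)F(\tau)d\tau$ is bounded from $L^{p_1}_tX_1$ to
$L^{p_2}_tX_2$, where $X_j$ are Banach spaces and $p_1<p_2$, then it remains
bounded when the integral is restricted to $\tau<t$.

\section{The equation in a parallel frame}\label{frame}

Call $u$ a \emph{smooth solution} on $[0,T]$ if it solves \eqref{LL},
$u(t)\in\Sigma_m$ and $u-k\in C([0,T];H^\infty)$. For such a solution,
choose an orthonormal tangent frame $e^1$, $e^2=v\times e^1$ by parallel
transport from $r=0$. That is, $e=e^1+ie^2$ solves $e_r=-(e\cdot v_r)v$.
For $Y\in\R^3$ put $Y^\sh=Y\cdot e\in\C$. Then $v^\sh=0$,
$(v\times Y)^\sh=iY^\sh$, and
\begin{equation}\label{dr}
 \p_r(Y^\sh)=(Y_r)^\sh-(Y\cdot v)\,v_r^\sh .
\end{equation}
For tangent fields $Y$ we have $\p_t(Y^\sh)=(Y_t)^\sh+iSY^\sh$, where
$S=e^2_t\cdot e^1$ is real. Differentiating this definition gives
\begin{equation}\label{Sr}
 S_r=\Im\bigl(v_t^\sh\,\overline{v_r^\sh}\bigr).
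\end{equation}
This is integrable in $r$, so after a time-dependent rotation of the frame
we may assume $S(t,\infty)=0$. Define
\[
 q=w^\sh,\qquad \nu=k^\sh,\qquad
 L=\p_r+\frac{mv_3}r,\qquad L^*=-\p_r-\frac1r+\frac{mv_3}r .
\]
Then $|q|=|w|$, $v_r^\sh=q+m\nu/r$, $\nu_r=-v_3v_r^\sh$ and
$w_3=\Re(q\bar\nu)$. Since $u$ is smooth and equivariant, $w$ is smooth up
to $r=0$ and vanishes there to order at least $m-1\ge2$. Hence
$q\in C([0,T];\D)$, which justifies the computations below.

Since $R^2v=v_3k-v$, equation \eqref{LL} reads
\begin{equation}\label{vt}
 v_t^\sh=a\Bigl[\Bigl(\p_r+\frac1r\Bigr)v_r^\sh+\frac{m^2v_3\nu}{r^2}\Bigr]
 =-aL^*q .
\end{equation}
The definition of $w$ gives $(w_t)^\sh=Lv_t^\sh$. Using also
$\p_rv_3=w_3+m(1-v_3^2)/r$, we obtain, for every $s\in[0,\infty]$,
\begin{equation}\label{qeq}
 q_t=iSq-aLL^*q,\qquad
 LL^*=H^s-\frac{2m(v_3-h_3^s)}{r^2}+\frac{mw_3}r .
\end{equation}
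In particular,
\begin{equation}\label{energy}
 \p_t\|q\|_2^2=-2a_1\|L^*q\|_2^2 .
\end{equation}

We will measure decay by the quantity
\[
 \N(t)=\|q/r\|_2+\|q\|_4^2+a_1\|q_r\|_2 .
\]
If $\|q\|_2\le1$, then
\begin{equation}\label{Sbd}
 \|S\|_2\lec\N .
\end{equation}
Indeed, for $a_1>0$, \eqref{Sr} and Minkowski's inequality give
$\|S\|_2\lec\|v_r\|_2\|L^*q\|_2$. For $a=i$, the formulas for $v_r^\sh$,
$\nu_r$ and $w_3$ turn \eqref{Sr} into $S_r=(\p_r+2/r)Q$, where
$Q=|q|^2/2+mw_3/r$. So $S=Q-2IQ$, and $\|S\|_2\lec\|Q\|_2\lec\N$.

\section{Distance to the harmonic maps}\label{dist}

Given $v\in\Sigma_m$, let $s_*$ be the smallest zero of $v_3$. Choose
$\mu_*=m\log s_*+i\alpha_*$, unique modulo $2\pi i$, such that
$h[\mu_*](s_*)=v(s_*)$. We write
\[
 h^*=h[\mu_*],\qquad h_j^*=h_j^{s_*}\ \ (j=1,3),\qquad \eta=v-h^* .
\]
We will never differentiate $\mu_*$ in time.

\begin{lem}\label{close}
If $\|w\|_2$ is small enough, then
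\[
 \|\eta\|_\infty\lec\|w\|_2,\qquad
 \|\eta/r\|_p\lec\|w\|_p\ \ (2\le p\le\infty),\qquad
 \|\eta/r^2\|_2\lec\|w/r\|_2 .
\]
\end{lem}

\begin{proof}
We have $v'=m(k-v_3v)+rw$ and $(h^*)'=m(k-h_3^*h^*)$. Since
$|\eta|^2/2=1-v\cdot h^*$ and $w\cdot v=0$,
\[
 \tfrac12(|\eta|^2)'=-\tfrac m2(v_3+h_3^*)|\eta|^2+rw\cdot\eta .
\]
On the largest interval around $\s_*=\log s_*$ where $|\eta|\le1/m$, this gives
\[
 \bigl|\,|\eta|'+mh_3^*|\eta|\,\bigr|\le\tfrac12|\eta|+r|w|\quad\text{a.e.}
\]
Now $\eta(\s_*)=0$, and $h_1^*=\operatorname{sech}m(\s-\s_*)$ solves
$(h_1^*)'+mh_3^*h_1^*=0$. For $\tau$ between $\s_*$ and $\s$ we have
$h_1^*(\s)/h_1^*(\tau)\le2e^{-m|\s-\tau|}$. Gronwall's inequality for
$|\eta|/h_1^*$ therefore yields
\[
 |\eta(\s)|\le2\int_\R e^{-(m-1/2)|\s-\tau|}(r|w|)(\tau)\,d\tau .
\]
The right side is $O(\|w\|_2)$ by Cauchy-Schwarz. So the interval is all of
$\R$, and the first estimate holds. Since $m-1/2>1$, Young's inequality gives
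$\|r^{-\beta}\eta\|_{L^p(d\s)}\lec\|r^{1-\beta}w\|_{L^p(d\s)}$ for
$0\le\beta\le1$. Take $\beta=1-2/p$, and then $(\beta,p)=(1,2)$.
\end{proof}

From here to the end of Section~\ref{m=3}, $u$ is a smooth solution on
$[0,T]$ with $\|q(0)\|_2\le\de$, and $\de$ is small. By \eqref{energy},
$\|q(t)\|_2\le\de$, so the lemma applies at each time. Let
\[
 G=|S|+|q|/r+|q|^2+|\eta/r|^2 .
\]
By \eqref{Sbd} and Lemma~\ref{close},
\begin{equation}\label{Gbd}
 \|G\|_2\lec\N .
\end{equation}
We use \eqref{qeq} with $s=s_*$, $0$ and $\infty$. Since
$\|\eta\|_\infty\lec\de$ and
\begin{equation}\label{poles}
 1\mp v_3=\tfrac12|v\mp k|^2\le2(1\mp h_3^*)+|\eta|^2,
\end{equation}
we obtain three pointwise bounds:
\begin{align}
 |q_t+aH^{s_*}q|&\lec\de|q|/r^2+G|q|,\label{eqs}\\
 |q_t+aH^0q|&\lec(1-h_3^*)|q|/r^2+G|q|,\label{eq0}\\
 |q_t+aH^\infty q|&\lec(1+h_3^*)|q|/r^2+G|q|.\label{eqinf}
\end{align}

\section{Time decay of $q$}\label{decay}

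\begin{prop}\label{L2}
We have $\|\N\|_{L^2(0,T)}\lec\de$, uniformly in $T$.
\end{prop}

\subsection{The $L^2_t$ estimate for $a_1>0$}

Let $\fy_r,\fy/r\in L^2$. By \eqref{qeq} and $|v_3|\le1$,
\[
 \|L^*\fy\|_2^2\ge\|\fy_r\|_2^2+(m-1)^2\|\fy/r\|_2^2
 -m\|w\|_2\|\fy/r\|_2\|\fy\|_\infty .
\]
Since $\|w\|_2$ is small, it follows that
\begin{equation}\label{coer}
 \|L^*\fy\|_2\gec\|\fy_r\|_2+\|\fy/r\|_2+\|\fy\|_\infty .
\end{equation}
Proposition~\ref{L2} now follows from \eqref{energy} and
$\|q\|_4^2\le\|q\|_2\|q\|_\infty$. We also get
$\|q\|_{L^2_tL^\infty}\lec\de$.

\subsection{Decay of the energy for $a_1>0$}\label{dissdecay}

For $\lambda>0$ and a small constant $\ep>0$, let
$\omega_\lambda=\min(1,(r/\lambda)^\ep)$. Put $\fy=\omega_\lambda q$ and
$\gamma=\p_r\log\omega_\lambda$, so that $|\gamma|\le\ep/r$. By \eqref{qeq}
and \eqref{coer},
\[
 \p_t\|\fy\|_2^2
 =-2\Re\bigl[a\ip{L^*\fy+\gamma\fy}{L^*\fy-\gamma\fy}\bigr]
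 \le(-2a_1+C\ep)\|L^*\fy\|_2^2\le0 .
\]
Hence $\|q\|_2^2\le\lambda^2\|q/r\|_2^2+\|\omega_\lambda q(0)\|_2^2$. On the
other hand, $\p_t\|q\|_2^2\le-c\|q/r\|_2^2$ by \eqref{energy} and
\eqref{coer}. Together these give
\begin{equation}\label{edecay}
 \|q(t)\|_2^2\le e^{-ct/\lambda^2}\|q(0)\|_2^2+\|\omega_\lambda q(0)\|_2^2
 \qquad(\lambda>0).
\end{equation}

\subsection{The $L^2_t$ estimate for $a=i$}

The following lemma is proved in Section~\ref{linear}.

\begin{lem}\label{comm}
There is a bounded self-adjoint operator $A$ on $L^2(rdr)$ such that
$\|A\fy\|_4\lec\|\fy\|_4$, $\|r^{-1}A\fy\|_2\lec\|\fy/r\|_2$, and
\begin{equation}\label{pos}
 \Im\ip{H^s\fy}{A\fy}\gec\|\fy/r\|_2^2
\end{equation}
for all $\fy\in\D$, uniformly in $0\le s<\infty$.
\end{lem}

We first apply it with $s=0$. For $\fy(t)=e^{-itH^0}\fy_0$ with
$\fy_0\in C_0^\infty(0,\infty)$, we get
$\p_t\ip{\fy}{A\fy}\gec\|\fy/r\|_2^2$. Hence
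$\|r^{-1}e^{-itH^0}\fy_0\|_{L^2_tL^2}\lec\|\fy_0\|_2$. Combining the dual
of this estimate with (F2) and (F3), we see that solutions of
$\fy_t=-iH^0\fy+F_1+F_2$ satisfy
\begin{equation}\label{str}
 \|\fy\|_{L^4_tL^4}\lec\|\fy(0)\|_2+\|rF_1\|_{L^2_tL^2}
 +\|F_2\|_{L^{4/3}_tL^{4/3}} .
\end{equation}

Now let $K=\|q/r\|_{L^2_tL^2}$ and $M=\|q\|_{L^4_tL^4}$, taken over a time
interval $[0,T']\subset[0,T]$. By \eqref{Gbd},
$\|G\|_{L^2_tL^2}\lec K+M^2$. At each time we use \eqref{eqs}, and
Lemma~\ref{comm} with $s=s_*(t)$:
\[
 \p_t\ip q{Aq}=2\Re\ip{q_t}{Aq}
 \ge(c-C\de)\|q/r\|_2^2-C\|G\|_2\|q\|_4^2 .
\]
Integration gives $K^2\lec\de^2+(K+M^2)M^2$, so $K\lec\de+M^2$. From
\eqref{eq0} and \eqref{str},
\[
 M\lec\de+K+(K+M^2)M\lec\de+M^2+M^3 .
\]
Since $M$ is continuous in $T'$ and vanishes at $T'=0$, we conclude that
$M+K\lec\de$. This proves Proposition~\ref{L2}.

\section{Control of the parameter}\label{parameter}

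Write $\mu=\mu_1+i\mu_2$. The vectors $\p_jh[\mu]=\p h[\mu]/\p\mu_j$ are
orthogonal, are tangent to $\S^2$ at $h[\mu]$, and have length $h_1^s$.
The second derivatives in $\mu$ are $O(h_1^s)$. Differentiating
$h_r=\frac mr(k-h_3h)$ in $\mu_j$ shows that $\xi=\p_jh[\mu]$ satisfies
\begin{equation}\label{jac}
 \xi_r=-\frac mr\bigl(\xi_3h[\mu]+h_3^s\xi\bigr).
\end{equation}
Since $m\ge3$, we have $h_1\in L^1(rdr)$, and we can define
\[
 \Lambda_j(\mu,v)=\int_0^\infty(v-h[\mu])\cdot\p_jh[\mu]\,rdr\qquad(j=1,2).
\]
The parameter $\mu(t)$ will be determined by $\Lambda(\mu,v(t))=0$. The next
lemma says that $\mu_*(t)$ solves this equation up to an error in $L^2_t$.

\begin{lem}\label{key}
If $|\Re\mu_*(t)|\le2$ on $[0,T]$, then
$\|\Lambda(\mu_*,v)\|_{L^2(0,T)}\lec\de$.
\end{lem}

For $m\ge4$ this is immediate, because $r^2h_1\in L^2$ and so
$|\Lambda(\mu_*,v)|\lec\|\eta/r^2\|_2\lec\N$. The case $m=3$ is treated in
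Section~\ref{m=3}.

\begin{prop}\label{mod}
Assume in addition that $\|v(0)-h[0]\|_\infty\le\de$. Then there is
$\mu\in C^1([0,T];\C)$ such that $|\mu|+|\mu-\mu_*|\lec\de$ for a suitable
choice of $\Im\mu_*$, and
\begin{equation}\label{modbd}
 \sup_t\|v-h[\mu]\|_\infty\lec\de,\qquad
 \int_0^T\Bigl(|\dot\mu|+\Bigl\|\frac{v-h[\mu]}{r^2}\Bigr\|_2^2\Bigr)dt
 \lec\de^2 .
\end{equation}
\end{prop}

\begin{proof}
We have
\[
 \p_l\Lambda_j=-s^2\|h_1\|_2^2\,\delta_{jl}+O(s^2\|v-h[\mu]\|_\infty).
\]
Fix a small constant $\ep$, let $\de\ll\ep^2$, and suppose $|\mu_*|\le2$.
Then $|\Lambda(\mu_*,v)|\lec\de$, and
$\mu\mapsto\mu+\Lambda(\mu,v)/(s_*\|h_1\|_2)^2$ is a contraction of the disk
$|\mu-\mu_*|\le\ep$ into itself, with ratio $1/2$. So $\Lambda(\cdot,v)$ has
exactly one zero in this disk. The zero is nondegenerate and satisfies
\begin{equation}\label{mumu}
 |\mu-\mu_*|\lec|\Lambda(\mu_*,v)|\lec\de .
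\end{equation}

At $t=0$ we have $\mu_*=O(\de)$. We continue the corresponding zero in $t$
by the implicit function theorem, as long as
\begin{equation}\label{boot}
 |\mu(t)|\le1,\qquad\|v(t)-h[\mu(t)]\|_\infty\le\de^{1/2}.
\end{equation}
Under \eqref{boot}, the maps $h[\mu]$ and $h^*$ are uniformly close, and so
$|\mu-\mu_*|\lec\de^{1/2}$ modulo $2\pi i$. Therefore \eqref{mumu} holds.
Put $\zeta=v-h[\mu]$. Since $|\zeta|\le|\eta|+C|\mu-\mu_*|h_1$,
\begin{equation}\label{zeta}
 \|\zeta\|_\infty\lec\de,\qquad
 \|\zeta/r^2\|_2\lec\N+|\Lambda(\mu_*,v)| .
\end{equation}

Differentiating $\Lambda(\mu,v)=0$ in $t$ and using \eqref{vt}, we get
\[
 |\dot\mu|\lec\max_\xi\Bigl|\int v_t\cdot\xi\,rdr\Bigr|
 \lec\max_\xi|\ip q{L\xi^\sh}|,
\]
where $\xi$ is $\p_1h[\mu]$ or $\p_2h[\mu]$. We have $h[\mu]^\sh=-\zeta^\sh$
and $\xi\cdot v=\xi\cdot\zeta$. Hence \eqref{dr} and \eqref{jac} give
\[
 L\xi^\sh=\frac mr\bigl(\xi_3\zeta^\sh+\zeta_3\xi^\sh\bigr)
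 -(\xi\cdot\zeta)v_r^\sh=O\bigl(h_1|\zeta|(1/r+|q|)\bigr).
\]
As $r^2h_1$ is bounded, it follows that
\[
 |\dot\mu|\lec\|q/r\|_2\|\zeta/r^2\|_2+\|\zeta\|_\infty\|q/r\|_2^2 .
\]
Now \eqref{zeta}, Proposition~\ref{L2} and Lemma~\ref{key} give
\eqref{modbd} on any interval $[0,T']$ where \eqref{boot} holds. This improves
both bounds in \eqref{boot} to $O(\de)$, so they hold on all of $[0,T]$.
\end{proof}

\begin{cor}\label{lip}
Under the same assumptions,
$\|\nabla u\|_{L^2(0,T;L^\infty)}\lec1+T$.
\end{cor}

\begin{proof}
We have $s_*\sim1$, so by Lemma~\ref{close},
\[
 |\nabla u|\lec|q|+(h_1^*+|\eta|)/r\lec1+\|q\|_\infty .
\]
For $a_1>0$ we already know that $\|q\|_{L^2_tL^\infty}\lec\de$. For $a=i$ we
use \eqref{eqinf}, in which $(1+h_3^*)/r^2\lec1$. The second estimate in (F2)
and Duhamel's formula give
\[
 \|q\|_{L^2_tL^\infty}\lec\de+\|q_t+iH^\infty q\|_{L^1_tL^2}
 \lec\de+T\de+\|G\|_{L^2_tL^2}\|q\|_{L^2_tL^\infty}.
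\]
The last term is absorbed, since $\|G\|_{L^2_tL^2}\lec\de$.
\end{proof}

\section{The extra estimate for $m=3$}\label{m=3}

Here we prove Lemma~\ref{key} for $m=3$. Fix a smooth function $\chi$ with
$\chi=0$ for $r\le1$ and $\chi=1$ for $r\ge2$, and let
\[
 y=\chi q,\qquad b(t)=\int_0^\infty y\,\frac{dr}r=Iy(1).
\]
In view of Proposition~\ref{L2}, it suffices to show that
\begin{equation}\label{two}
 |\Lambda(\mu_*,v)|\lec|b|+\N,\qquad\|b\|_{L^2(0,T)}\lec\de .
\end{equation}
Since $s_*\sim1$, for $r\ge1$ we have $1-h_3^*=O(r^{-6})$ and
$h_1^*=2s_*^3r^{-3}+O(r^{-9})$.

\subsection{Reduction to $b$}

Fix $j$, and write $\p_jh[\mu_*]=h_1^*f$. Then $f$ is a unit tangent field
along $h^*$, so $|f_3|\le h_1^*$, and \eqref{jac} gives
$f_r=-(3/r)f_3h^*$. Let $z=\eta\cdot f=v\cdot f$. The expansion of $h_1^*$
and Lemma~\ref{close} give
\[
 \Lambda_j(\mu_*,v)=\int zh_1^*\,rdr
 =2s_*^3\int\chi z\,\frac{dr}{r^2}+O(\N).
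\]
Differentiating $z=v\cdot f$ and using \eqref{poles}, we find for $r\ge1$
\[
 rz_r+3z=rw\cdot f+3(1-v_3)z+\tfrac32f_3|\eta|^2
 =rw\cdot f+O(r^{-6}|\eta|+|\eta|^2).
\]
We integrate this against $\chi r^{-2}dr$, by parts in the first term. All
errors are bounded by $\|\eta/r^2\|_2(1+\|\eta/r\|_2)\lec\N$, so
\[
 4\int\chi z\,\frac{dr}{r^2}
 =\Re\int_1^\infty y\,\overline{f^\sh}\,\frac{dr}r+O(\N).
\]
Since $y/r=-\p_rIy$, the last integral equals
\[
 b\,\overline{f^\sh(1)}+\int_1^\infty Iy\;\overline{\p_r(f^\sh)}\,dr .
\]
By \eqref{dr}, $\p_r(f^\sh)=(3/r)f_3\eta^\sh-zv_r^\sh$. So the second term is
at most
\[
 \|Iy\|_4\|\eta/r\|_4\bigl(3\|h_1^*/r\|_2+\|v_r\|_2\bigr)\lec\|q\|_4^2\le\N .
\]
This proves the first half of \eqref{two}.

\subsection{The Hardy multiplier}

For $m=3$ we have $r^2H^0=4-\p_\s^2=(2-\p_\s)(2+\p_\s)$. Also $(Iy)'=-y$
and $(2+\p_\s)I^*y=y$. Integration by parts in $\s$ gives
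\begin{equation}\label{hardy}
 \Re\ip{H^0y}{Iy}=2|b|^2,\qquad
 \ip{I^*y}{H^0y}=2\|y/r\|_2^2+\int y\,\overline{y'}\,d\s .
\end{equation}
The last integral is purely imaginary and is bounded by
$\|y/r\|_2\|y_r\|_2$. Since $|\Im(\bar a/a)|\lec a_1$, it follows that
$\Re[(\bar a/a)\ip{I^*y}{H^0y}]=O(\N^2)$ for every admissible $a$.

Now $y_t=-aH^0y+F$, where $F=\chi(q_t+aH^0q)-a[\Delta,\chi]q$. Consider
\[
 \Theta(t)=\Re\bigl[a^{-1}\ip y{Iy}\bigr]=O(\de^2).
\]
By \eqref{hardy},
\begin{equation}\label{Theta}
 \dot\Theta=-2|b|^2+O\bigl(\N^2+|\ip F{Iy}|+|\ip F{I^*y}|\bigr).
\end{equation}
Let $\fy$ be $Iy=b-\int_1^ry\,d\rho/\rho$ or $I^*y$. By Cauchy-Schwarz and
Hardy's inequality,
\[
 |\fy|\lec|b|+r\N,\qquad|\fy_r|\lec|y|+|\fy|\quad(r\ge1),
 \qquad\|\fy\|_4\lec\|q\|_4 .
\]
The commutator $[\Delta,\chi]$ is skew-symmetric, of first order, and
supported in $[1,2]$, so we move it onto $\fy$. With \eqref{eq0} and
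\eqref{Gbd} we obtain
\begin{align*}
 |\ip F\fy|
 &\lec\int_1^\infty r^{-8}|q||\fy|\,rdr+\|G\|_2\|q\|_4\|\fy\|_4
 +\int_1^2|q|(|\fy|+|\fy_r|)\,dr\\
 &\lec\N(|b|+\N).
\end{align*}
Thus \eqref{Theta} gives $\dot\Theta\le-|b|^2+C\N^2$. Integrating in time
proves the second half of \eqref{two}, and with it Lemma~\ref{key}.

\section{Completion of the proof}\label{completion}

\subsection{Uniqueness}

No symmetry or smallness is needed here.

\begin{lem}\label{uniq}
Let $u,\ti u$ be solutions on $[0,T]$ with the same initial value, and with
gradients in $L^\infty_tL^2_x\cap L^2_tL^\infty_x$. Then $u=\ti u$.
\end{lem}

\begin{proof}
Let $U=u-\ti u$. By \eqref{weak}, $U_t\in L^2_tH^{-1}$. Since $U(0)=0$ and
$\nabla U\in L^\infty_tL^2$, we get $U\in L^\infty_tH^1$. So we may test the
equation with $U$. Using $u\cdot U=-\ti u\cdot U=|U|^2/2$, we find
\begin{align*}
 \tfrac12\p_t\|U\|_{L^2}^2={}&-a_1\|\nabla U\|_{L^2}^2
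 +\frac{a_1}2\int(|\nabla u|^2+|\nabla\ti u|^2)|U|^2dx\\
 &+a_2\sum_j\int U\cdot(\p_ju\times\p_j\ti u)\,dx .
\end{align*}
The last integrand is also quadratic in $U$. To see this at a given point,
rotate the sphere so that
\begin{align*}
 u&=(\sin\vartheta,0,\cos\vartheta),&
 \p_ju&=(\alpha\cos\vartheta,\beta,-\alpha\sin\vartheta),\\
 \ti u&=(-\sin\vartheta,0,\cos\vartheta),&
 \p_j\ti u&=(\ti\alpha\cos\vartheta,\ti\beta,\ti\alpha\sin\vartheta).
\end{align*}
Then
\[
 |U\cdot(\p_ju\times\p_j\ti u)|
 =2\sin^2\vartheta\,|\alpha\ti\beta+\ti\alpha\beta|
 \le\tfrac12|U|^2|\p_ju||\p_j\ti u| .
\]
Gronwall's inequality gives $U=0$.
\end{proof}

\subsection{Existence}

We first record a modulus of continuity, valid for any equivariant solution
with $\E\lec1$. For $0<\ep<1$ and $\rho\le r\le(1+\ep)\rho$,
\begin{equation}\label{equi}
 |v(\tau,r)-v(t,\rho)|\lec\ep^{1/2}+C_\ep|\tau-t|/\rho^2 .
\end{equation}
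Indeed, at a fixed time the oscillation of $v$ on this interval is at most
$\ep^{1/2}\|v_r\|_2$. Let $\fy=\rho^{-2}\fy_\ep(r/\rho)\ge0$ be a smooth bump
on the interval with $\int\fy\,rdr=1$. Testing \eqref{weak} with
$\fy e^{m\theta R}Y$, for constant $Y\in\R^3$, gives
$|\p_t\int v\fy\,rdr|\le C_\ep\rho^{-2}$. This proves \eqref{equi}.

Let $u_0$ be as in Theorem~\ref{main}. By scaling and rotation we may assume
that its parameter $\mu_*$ is $0$. There are smooth maps $u_0^n\in\Sigma_m$,
constant near $r=0$ and near $r=\infty$, which converge to $u_0$ uniformly
and in $\Sigma_m$. To construct them, note that $(v_1,v_2)\in H^1(d\s)$; cut
these components off for large $|\s|$, adjust $v_3$, mollify in $\s$, and
project to $\S^2$. By \eqref{bog} and Lemma~\ref{close}, for large $n$ the
data $u_0^n$ satisfy the hypotheses of Proposition~\ref{mod}, with $C\de$ in
place of $\de$. The solutions $u^n$ given by (F1) are equivariant by
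Lemma~\ref{uniq}, stay in $\Sigma_m$ by continuity, and are global by
Corollary~\ref{lip}. Let $\mu^n$ be their parameters.

We apply the Arzel\`a-Ascoli theorem, using \eqref{equi}, and Helly's theorem,
using \eqref{modbd}. Along a subsequence, $v^n\to v$ locally uniformly on
$[0,\infty)\times(0,\infty)$, and $\mu^n\to\mu$ pointwise. By lower
semicontinuity, $\mu$ has finite total variation,
$\nabla u\in L^2_{t,loc}L^\infty_x$, and
\begin{equation}\label{limit}
 \E(u(t))\le\E(u_0),\quad\|v-h[\mu]\|_\infty\lec\de,\quad
 \int_0^\infty\Bigl\|\frac{v-h[\mu]}{r^2}\Bigr\|_2^2dt\lec\de^2 .
\end{equation}
The first two bounds show that $u(t)\in\Sigma_m$. It remains to check the
equation and the continuity in $\Sigma_m$.

Suppose $a_1>0$. By \eqref{vt} and \eqref{energy}, $u^n_t$ is bounded in
$L^2_{t,x}$. Hence $|\Delta u^n|\lec|u^n_t|+|\nabla u^n|^2$ is bounded in
$L^2([0,T]\times\R^2)$ for each $T$. So $\nabla u^n\to\nabla u$ strongly in
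$L^2_{loc}$, and $u$ solves \eqref{weak}. Since $\nabla u\in L^2_tH^1$ and
$\p_t\nabla u\in L^2_tH^{-1}$ on $[0,T]$, we have $\nabla u\in C_tL^2$.

Suppose $a_1=0$. Then weak convergence of $\nabla u^n$ suffices to pass to
the limit in \eqref{weak}. Fix $t_0>0$. By Lemma~\ref{uniq}, $u(t_0-t)$ is the
solution that our construction produces from the data $u(t_0)$, with $-a$ in
place of $a$. So the first bound in \eqref{limit} also holds in reverse, and
the energy is constant. Since $\nabla u$ is weakly continuous in $L^2$, it is
strongly continuous.

\subsection{Convergence}

Having finite variation, $\mu(t)$ tends to some $\mu_\infty$. Suppose that
$v(t)$ does not converge uniformly to $h[\mu_\infty]$. Then there are
$\ep_0>0$, $t_n\to\infty$ and $\rho_n>0$ with
$|v(t_n,\rho_n)-h[\mu_\infty](\rho_n)|\ge2\ep_0$. We apply \eqref{equi} to $v$
and to $h[\mu_\infty]$, and use that $h[\mu(t)]\to h[\mu_\infty]$ uniformly.
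This gives $c>0$ such that, for all large $n$,
\[
 |v-h[\mu(t)]|\ge\ep_0\quad\text{on}\quad
 [t_n,t_n+c\rho_n^2]\times[\rho_n,(1+c)\rho_n].
\]
The integral of $r^{-4}\,rdrdt$ over this box is a positive number
independent of $n$. But the box lies in $\{t\ge t_n\}$, which contradicts the
last bound in \eqref{limit}. Hence $\|v(t)-h[\mu_\infty]\|_\infty\to0$.

Finally let $a_1>0$. Since $w^n(0)\to w(0)$ in $L^2$, the bound
\eqref{edecay} passes to the limit, with $w$ in place of $q$. Letting
$t\to\infty$ and then $\lambda\to\infty$, we get $\E(u(t))\to4\pi m$. So
$\nabla u(t)$ converges weakly in $L^2$ to $\nabla(e^{m\theta R}h[\mu_\infty])$,
and the norms converge too. The convergence is therefore strong, and
Theorem~\ref{main} is proved. \qed

\section{Proof of the commutator estimate}\label{linear}

\begin{proof}[Proof of Lemma~\ref{comm}]
Let $D=-i\p_\s$, $\kappa=m+2$ and $\Phi(\tau)=\arctan(\tau/\kappa)$. The
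function $\Phi$ is bounded and holomorphic on the strip $|\Im\tau|\le m+1$.
For real $\tau$ and $0\le\beta\le m+1$,
\begin{equation}\label{Im}
 \Im\overline{\Phi(\tau-i\beta)}
 =\frac14\log\frac{\tau^2+(\kappa+\beta)^2}{\tau^2+(\kappa-\beta)^2}\ge0 .
\end{equation}
For $\beta=1$ this is comparable to $(1+\tau^2)^{-1}$. Shifting the contour in
the Fourier inversion formula gives
\begin{equation}\label{shift}
 r^{-\beta}\Phi(D)r^\beta=\Phi(D-i\beta)\quad\text{on }C_0^\infty(0,\infty).
\end{equation}
We define
\[
 A=r^{-1}\Phi(D)\,r=\Phi(D-i).
\]
Multiplication by $r$ is unitary from $L^2(rdr)$ to $L^2(d\s)$, so $A$ is
bounded and self-adjoint. Since $\|\fy/r\|_2=\|\fy\|_{L^2(d\s)}$, the weighted
bound holds because $\Phi(\tau-i)$ is bounded. Since
$\|\fy\|_4=\|r^{1/2}\fy\|_{L^4(d\s)}$, the $L^4$ bound follows from Mikhlin's
theorem for $r^{1/2}Ar^{-1/2}=\Phi(D-i/2)$.

By density, it suffices to prove \eqref{pos} for
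$\fy\in C_0^\infty(0,\infty)$. Let $\langle\cdot,\cdot\rangle$ be the inner
product of $L^2(d\s)$. Then
\[
 \ip{H^s\fy}{A\fy}=\langle(D^2+(m-1)^2)\fy,\Phi(D-i)\fy\rangle
 +2m\langle(1-h_3^s)\fy,\Phi(D-i)\fy\rangle .
\]
By Plancherel and \eqref{Im}, the imaginary part of the first term is
$\gec\|\fy\|_{L^2(d\s)}^2=\|\fy/r\|_2^2$. The second term vanishes if $s=0$.
If $s>0$, put
\[
 g=\frac{\fy}{1+(r/s)^{2m}},\qquad \ti g=(r/s)^mg .
\]
Then $(1-h_3^s)\fy=2g$ and $\fy=g+(r/s)^m\ti g$. By \eqref{shift},
\[
 \langle g,\Phi(D-i)\fy\rangle
 =\langle g,\Phi(D-i)g\rangle+\langle\ti g,\Phi(D-i(m+1))\ti g\rangle .
\]
Both terms have nonnegative imaginary part, by \eqref{Im}.
\end{proof}

\end{document}
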